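\documentclass[a4paper,11pt,leqno]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\tl}{\overline\Phi}
\addtocounter{section}{-1}

\title{\large\textbf{HIGH-DIMENSIONAL EXPANSION TO ALL ORDERS FOR THE PERCOLATION THRESHOLD OF GAUSSIAN FREE FIELD LEVEL SETS}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the critical density and the critical level for level-set percolation of the Gaussian free field on $\Z^d$ have asymptotic expansions to all orders in $1/(2d)$, with coefficients that vary logarithmically in $d$. The remainder bounds are uniform in the order, so that the series determine both quantities up to an error $\exp(-d^{c})$. We compute the first three terms for the density, and show that it exceeds its counterpart on the $2d$-regular tree by $(\frac32+o(1))(2d)^{-2}$. This refines the estimate $d^{-1+o(1)}$ of Drewitz and Rodriguez.
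\end{abstract}

\section{Introduction}

The excursion sets of the Gaussian free field on $\Z^d$, $d\ge3$, are a basic example of percolation with non-summable correlations. The model goes back to \cite{LS} and \cite{BLM}. Its critical level is finite \cite{RS} and positive \cite{DPR}, and the transition is sharp \cite{DGRS}. No formula for the critical level is expected. Even on a regular tree it is only known implicitly \cite{Sz}.

In high dimension one can look for an asymptotic expansion instead. For Bernoulli percolation this has been done with the lace expansion: see \cite{HS} and \cite{vdHS} for three terms and for all orders in the bond case, and \cite{HM} for three terms in the site case. For the free field, Drewitz and Rodriguez \cite{DR} proved that the critical density is $d^{-1+o(1)}$, following work of Sznitman \cite{Sz1,Sz2} on random interlacements. They named the long-range dependence as the obstacle to finer results, and proposed a comparison with the $2d$-regular tree. The present article gives the complete expansion, together with that comparison.

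We now state the results. Under $\PP$, let $(\varphi_x)_{x\in\Z^d}$ be the centered Gaussian field whose covariance is the Green function $g(x,y)=g(x-y)$ of discrete-time simple random walk. Set
\[
E^{\ge h}=\{x:\varphi_x\ge h\},\qquad h_*(d)=\inf\{h:\PP[0\text{ lies in an infinite cluster of }E^{\ge h}]=0\},
\]
and let $p_*(d)=\PP[\varphi_0\ge h_*(d)]$ be the critical density. Write $f$ for the standard normal density, $\tl(u)=\int_u^\infty f$ and $\lambda(u)=f(u)/\tl(u)$. The expansion is in terms of
\begin{equation}\label{stl}
s=\frac1{2d},\qquad t=\tl^{\,-1}(s),\qquad \lambda=\lambda(t),
\end{equation}
so that $t\sim\lambda\sim\sqrt{2\log d}$. Let $\cR_k$ be the set of rational linear combinations of the monomials $t^i\lambda^j$ with $i\ge0$, $j\in\Z$ and $i+j\le2k$.

\begin{theorem}\label{T:main}
There are unique $A_k,A_k'\in\cR_k$, $k\ge1$, with the following property. For some constant $c_0$, all $d\ge c_0$ and all integers $1\le M\le d^{1/5000}$,
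\begin{equation}\label{main}
\Big|2d\,p_*(d)-1-\sum_{k=1}^{M-1}A_ks^k\Big|+\Big|\frac{h_*(d)}{\sqrt{g(0)}}-t-\frac1\lambda\sum_{k=1}^{M-1}A'_ks^k\Big|\le\Big(\frac{c_0M^{28}\log d}{d}\Big)^M .
\end{equation}
The expansion of the density begins with
\begin{equation}\label{three}
p_*(d)=s+\Big(\frac52-\lambda^2\Big)s^2+\Big(\frac{31}4-\lambda^2-5\lambda t+\lambda^3t-\frac12\lambda^2t^2\Big)s^3+O(s^4\log^3d).
\end{equation}
\end{theorem}

For large $d$ and the largest allowed $M$, the error in \eqref{main} is below $\exp(-d^{1/5000})$.

Theorem \ref{T:main} rests on two local criteria. Let $a_m(h)$ be the expected number of vertices at distance exactly $m$ from the origin in the graph induced by $E^{\ge h}$. The criteria say that $h_*$ is close to the level at which $a_{m+1}=a_m$. They hold, for a suitable constant $c_1$, whenever the integers $M,m$ and the level $h$ satisfy
\begin{equation}\label{hyp}
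M\ge1,\qquad c_1M^4\le m\le d^{1/1000},\qquad \tfrac12\le 2d\,\PP[\varphi_0\ge h]\le2 .
\end{equation}

\begin{theorem}[Upper bound]\label{T:UB}
If \eqref{hyp} holds and $a_{m+1}(h)\le(1-d^{-M})a_m(h)$, then $h_*(d)\le h+d^{-M}$.
\end{theorem}

\begin{theorem}[Lower bound]\label{T:LB}
If \eqref{hyp} holds and $a_{m+1}(h)\ge(1+d^{-M})a_m(h)$, then $h_*(d)\ge h-d^{-M}$. In fact, with positive probability, $E^{\ge h-d^{-M}}$ has an infinite cluster inside $\Z^2\times[-d^{M+4},d^{M+4}]^{d-2}$.
\end{theorem}

The first terms of the expansion have the following consequences. We denote by $p_*^{\rm tree}(d)$ the critical density for level sets of the free field on the $2d$-regular tree.

\begin{corollary}\label{C}
As $d\to\infty$,
\begin{align}
p_*(d)&=\frac1{2d}-\frac{2\log d-\log\log d-\log\pi-\frac12+o(1)}{4d^2},\label{C1}\\
h_*(d)&=t+\Big(\frac t2+\lambda-\frac5{2\lambda}\Big)s+O(s^2\log^2d),\label{C2}\\
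p_*(d)-p_*^{\rm tree}(d)&=\tfrac32s^2+O(s^3\log^2d).\label{C3}
\end{align}
Moreover $h_*(d+1)>h_*(d)$ for all large $d$.
\end{corollary}

Let us comment on the proofs. The existence of the expansion is obtained without the lace expansion. We split the field into a part of finite range and a small remainder, by a variant of the decompositions of \cite{DGRSY,DGRS}. The vertices of a cluster are counted through the geodesics that lead to them. Being a geodesic is not a local property, so we count the paths that have no \emph{short} shortcut. This is a one-dimensional problem with weak interactions. Its growth rate over lengths $d^N$ can be read off at a length polynomial in $N$ (Proposition \ref{P:count}). The idea is related to the finite-memory approximation of the self-avoiding walk \cite{Ke,HS}.

If the growth rate is below one, a last-exit decomposition of an infinite geodesic rules out percolation. If it is above one, we first show that most of the counted paths are true geodesics, unless clusters are already large. It follows that almost every vertex is close to a large cluster. These clusters are then merged by the sprinkling argument of \cite{AKS}, which was also used in \cite{ABS,Sz1,DR}. We run it in boxes of polynomial side length, because the hypercube has only half the degree of the lattice. Finally, $a_m$ is approximated by a function holomorphic in $s$, and the equation $a_{m+1}=a_m$ is solved in the complex plane.

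Beyond classical facts, we use two published results: the theorem of \cite{HM}, for the number $31/4$ in \eqref{three}, and the characterization of the threshold on the tree in \cite{Sz}, for \eqref{C3}.

Section \ref{S1} contains the notation and the tools. Section \ref{S2} studies small spheres and counts geodesics. Theorems \ref{T:UB} and \ref{T:LB} are proved in Sections \ref{S3} and \ref{S4}. Theorem \ref{T:main} and Corollary \ref{C} are proved in Section \ref{S5}.

The letters $c,c'$ denote positive numerical constants that may change at each occurrence. Unless otherwise stated, they and the constants in $O(\cdot)$ depend on no parameter, and $o(1)$ tends to zero as $d\to\infty$ uniformly in all parameters. We always assume that $d$ exceeds a large numerical constant.

\section{Notation and useful results}\label{S1}

We write $|x|$ for the $\ell^1$-norm and $B(S,r)$ for the closed $\ell^1$-neighborhood of radius $r$ of a set or point $S$. Thus $|B(x,r)|\le d^{2r}$. The outer vertex boundary of $S$ is $\partial S$. A \emph{walk} $\gamma=(\gamma_0,\dots,\gamma_n)$ of length $n$ is a nearest-neighbor sequence, and $\gamma[i,j]=(\gamma_i,\dots,\gamma_j)$. A \emph{path} is a self-avoiding walk; we often identify it with its set of vertices. Since $\lambda(a)\le1+|a|$,
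\begin{equation}\label{tail}
|\log\tl(a)-\log\tl(u)|\le|a-u|\,(1+u+|a-u|)\qquad(u\ge0,\ a\in\mathbb R).
\end{equation}
Let $P$ be the transition operator of simple random walk.

\begin{lemma}\label{L:rw}
In every dimension, $P^j(0,x)\le j!\,s^{(j+|x|)/2}$. Moreover,
\begin{align}
&6^jP^j(0,x)\le d^{-j/3-|x|/2}&&\text{if }0\le j\le d^{1/10},\label{rw1}\\
&\textstyle\sum_{k\ge R}(k+1)P^{2k}(0,0)^{1/2}\le cd^{-R/6}&&\text{if }0\le R\le d^{1/20},\label{rw2}\\
&|\langle\phi,P^j\phi\rangle|\le cd^{-1/3}\|\phi\|_2^2&&\text{if }j\ge1\text{ and }|\operatorname{supp}\phi|\le\exp(d^{1/3}).\label{rw3}
\end{align}
\end{lemma}

\begin{proof}
Up to order, a walk from $0$ to $x$ of length $j$ consists of $|x|$ prescribed steps and $(j-|x|)/2$ pairs of opposite steps. This gives the first bound, and \eqref{rw1} follows.

We have $P^{2k}(0,0)=E[(d^{-1}\sum_i\cos\theta_i)^{2k}]$ with independent uniform angles $\theta_i$. This is non-increasing in $k$, and by Jensen's inequality also in $d$. For $k\ge R$ it is therefore at most $d^{-2R/3}$. By comparison with $d=24$, it is also at most $c(k+1)^{-12}$. The geometric mean of the two bounds gives \eqref{rw2}.

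Pairing the steps shows that $P^{2k}(0,x)\le P^{2k}(0,0)\le(2k-1)!!\,s^k\le(k/d)^k$. If $\|\phi\|_2=1$, the spectral theorem yields
\[
|\langle\phi,P^j\phi\rangle|\le\langle\phi,P^{2k}\phi\rangle^{1/2k}\le|\operatorname{supp}\phi|^{1/2k}(k/d)^{1/2}.
\]
Take $k=\lceil d^{1/3}\rceil$ to get \eqref{rw3}.
\end{proof}

We next truncate the field. Let $\zeta,\zeta^0,\zeta^1,\dots$ be independent fields of i.i.d.\ $\mathcal N(0,\frac12)$ variables, called the \emph{noise}. Put
\[
\xi^k=(P^k+P^{k+1})\zeta^k,\qquad \varphi^R=\zeta+\sum_{0\le k<R}\xi^k .
\]
The covariance of $\varphi^R$ is $g_R=\sum_{j<2R}P^j+\frac12P^{2R}$, so we may take $\varphi=\varphi^\infty$. The variable $\varphi^R_x$ is an increasing function of the noise in $B(x,R)$. Also $\operatorname{Var}\xi_x^k\le P^{2k}(0,0)$. Define
\[
\cB_k=\{x:|\xi^k_x|>d(k+1)P^{2k}(0,0)^{1/2}\},\qquad \cB=\bigcup_{k\ge R}\cB_k .
\]
The event $\{x\in\cB_k\}$ depends only on $\zeta^k$ in $B(x,k+1)$. By the Gaussian tail bound and \eqref{rw2},
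\begin{equation}\label{trunc}
\PP[x\in\cB_k]\le2e^{-d^2(k+1)^2/2},\qquad |g-g_R|\le cd^{-R/6},\qquad |\varphi-\varphi^R|\le cd^{1-R/6}\text{ off }\cB .
\end{equation}
Let $\eta=\varphi^R/\sqrt{g_R(0)}$, with covariance $\rho=g_R/g_R(0)$. Lemma \ref{L:rw} and the bound on $g-g_6$ show that $\frac12\le g_R(0)\le1+c/d$ and $0\le\rho(x,y)\le c/d$ for $x\ne y$, for all $R\le\infty$. Set
\[
\omega=\{x:\eta_x\ge u\},\qquad p=\tl(u),\qquad z=2dp .
\]
Vertices and subsets of $\omega$ are called \emph{open}. We write $\omega_x$ and $\omega_S$ for the indicators of $x\in\omega$ and $S\subset\omega$. Let $a_n^R$ be the expected number of vertices at distance $n$ from $0$ in $\omega$. Thus $a_n^\infty=a_n(\sqrt{g(0)}\,u)$, while $R=0$ is Bernoulli site percolation. Unless otherwise stated, we assume that
\begin{equation}\label{standing}
0\le R\le d^{1/1000},\qquad \tfrac12\le z\le2 .
\end{equation}

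The next lemma says that $\omega$ is nearly independent on sets that are not too large.

\begin{lemma}\label{L:ind}
$(1\le u\le2\sqrt{\log d})$ Let $T,U$ be disjoint, with $|T\cup U|\le\exp(d^{1/3})$. Let $F$ be a function of $(\omega_x)_{x\in U}$ such that $|F|\le\sum_i\omega_{S_i}$ for some sets $S_i\subset U$. Then
\[
\Big|\E\Big[F\prod_{x\in T}\Big(\frac{\omega_x}p-1\Big)\Big]\Big|\le d^{-|T|/10}\sum_i(2p)^{|S_i|}.
\]
In particular,
\begin{equation}\label{2p}
\PP[S\subset\omega]\le2p^{|S|}\qquad\text{if }|S|\le d^{1/20}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\delta=d^{-1/4}$. By \eqref{rw3}, the restriction of $\rho-I$ to $T\cup U$ has norm at most $cRd^{-1/3}\le\delta$. On this set we may thus write $\eta=\eta'+\eta''$ with independent terms, where $\eta'$ is i.i.d.\ with variance $1-2\delta$ and $\eta''$ has covariance between $\delta I$ and $3\delta I$.

Given $\eta''$, the $\omega_x$ are independent with means $b(\eta''_x)$, where $b(a)=\tl((u-a)/\sqrt{1-2\delta})$. On any $j$ vertices, the density of $\eta''$ is at most $3^{j/2}$ times that of independent copies of $Y\sim\mathcal N(0,3\delta)$. The left-hand side is therefore at most
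\[
\big(\sqrt3\,E|b(Y)/p-1|\big)^{|T|}\sum_i\big(\sqrt3\,E[b(Y)]\big)^{|S_i|}.
\]
By \eqref{tail}, $|\log(b(Y)/p)|\le c(u\delta+|Y|)(u+|Y|)$. Hence $E|b(Y)/p-1|\le cu\sqrt\delta=cud^{-1/8}$, which proves the first claim. For \eqref{2p}, expand $p^{-|S|}\omega_S=\sum_{T\subset S}\prod_{x\in T}(\omega_x/p-1)$.
\end{proof}

The following two bounds take the place of the BK inequality. All events and functions in them depend on finitely many coordinates of $\omega$.

\begin{lemma}\label{L:bk}
\textup{(i)} If $|S|\le d^{1/20}$ and $A$ depends only on $\omega$ outside $S$, then
\[
\PP[S\subset\omega,\,A]\le5p^{|S|}\PP[A]+\exp(-d^{1/3}).
\]
\textup{(ii)} Let $S$ be finite and let $G$ be the intersection of $\{S\subset\omega\}$ with a decreasing event. If $F\ge0$ is an increasing function of $\omega$ outside $B(S,2R)$, then $\E[F1_G]\le\E[F]\,\PP[G]$.
\end{lemma}

\begin{proof}
(i) Suppose $A$ depends on the finite set $U\subset S^c$. For $x\in S$, write $\bar\eta_x=\E[\eta_x\mid\eta|_U]=\langle\phi,\eta\rangle$, with $\phi$ supported in $U$. We have $\|P^j(x,\cdot)\|_2^2\le s$ for $j\ge1$, and $\rho\ge I/4$ as an operator. So
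\[
\operatorname{Var}\bar\eta_x=\operatorname{Cov}(\eta_x,\bar\eta_x)\le cRd^{-1/2}\|\phi\|_2\le c'Rd^{-1/2}(\operatorname{Var}\bar\eta_x)^{1/2}.
\]
Hence $\max_S|\bar\eta|\le\delta=d^{-1/4}$ outside an event of probability at most $\exp(-d^{1/3})$. The vector $(\eta-\bar\eta)|_S$ is independent of $\eta|_U$. It remains to note that, by this independence, \eqref{2p} and \eqref{tail},
\[
\PP[\eta-\bar\eta\ge u-\delta\text{ on }S]\le2\,\PP[\eta\ge u-2\delta\text{ on }S]\le5p^{|S|}.
\]

(ii) Condition on the noise in $B(S,R)$. This determines $\omega_S$ and does not affect $F$. Then apply Harris' inequality to the remaining noise.
\end{proof}

Let $f_\Sigma$ be the centered Gaussian density with covariance $\Sigma$. For a finite set $S$, a complex symmetric matrix $\Delta$ indexed by $S$ with zero diagonal, and $w\in\mathbb C$, put
\[
\Psi_S(\Delta,w)=\tl(u)^{-|S|}\int_{[u,\infty)^S}f_{I+\Delta}(a-w\mathbf 1)\,da .
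\]
Thus $\PP[\eta\ge u-w\text{ on }S]=p^{|S|}\Psi_S(\rho-I,w)$ for real $w$.

\begin{lemma}\label{L:hol}
$\Psi_S$ is holomorphic and bounded by $c$ on the polydisc $|\Delta_{xy}|\le(2|S|u)^{-2}$, $|w|\le(|S|u)^{-1}$. A Taylor coefficient at $0$ of order $k$ in $\Delta$ and $j$ in $w$ is a rational polynomial in $u,\lambda(u)$ of degree at most $2k+j$.
\end{lemma}

\begin{proof}
Let $\epsilon=1/(|S|u^2)$. On the polydisc, $\|\Delta\|\le\epsilon/4$ and $|w|\le\epsilon a_x$ for all $x$. The integrand is thus at most $c(2\pi)^{-|S|/2}\exp(-(1-c\epsilon)\sum_xa_x^2/2)$ in modulus, and the bound follows from \eqref{tail}.

On the integrand, $\partial/\partial\Delta_{xy}$ acts as $\partial_{a_x}\partial_{a_y}$ (Plackett's identity), and $\partial_w$ acts as $-\sum_x\partial_{a_x}$. At the origin the integral factorizes. The last claim then follows from
\begin{equation}\label{herm}
\tl(u)^{-1}\int_u^\infty f^{(i)}=(-1)^i\lambda(u)H_{i-1}(u)\qquad(i\ge1),
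\end{equation}
where $H_0=1$, $H_1(u)=u,\dots$ are the Hermite polynomials.
\end{proof}

The last tool is a one-dimensional cluster expansion, proved by the usual induction on ratios of partition functions. We write $X_J=\prod_{i\in J}X_i$, with $X_\emptyset=1$.

\begin{lemma}\label{L:1d}
Let $X_0,\dots,X_n$ be bounded random variables such that $(X_i)_{i\le j}$ and $(X_i)_{i\ge j+L}$ are independent for every $j$. Let $\epsilon$ be smaller than a suitable numerical constant. Assume that
\begin{equation}\label{1dhyp}
\Big|E\prod_{l=1}^k(X_{J_l}-1)\Big|\le\epsilon^k
\end{equation}
whenever $J_1,\dots,J_k$ are intervals lying in distinct blocks of some partition of $\Z$ into intervals of $L$ points. Then $W(a,b)=E[X_{[a,b]}]$ is positive, and $q(a,b)=W(a,b)/W(a,b-1)$ satisfies
\[
|q(a,b)-1|\le c\epsilon,\qquad |q(a,b)-q(a',b)|\le c\epsilon^{k/2}\quad\text{if }a\le a'\le b-(k+1)L .
\]
\end{lemma}

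\begin{proof}
For $l\le0$ let $I_l=(b+(l-1)L,b+lL]$, $T_l=X_{I_l\cap[a,b]}$ and $V_l=E\prod_{j\le l}T_j$. Note that $T_l=V_l=1$ for very negative $l$. Expand $V_l$ in the variables $T_j-1$, and sort the terms by the maximal run of consecutive indices that ends at $l$. For $r_l=V_l/V_{l-1}$, this gives
\begin{equation}\label{rec}
r_l=1+\sum_{i\ge1}E\Big[\prod_{j=l-i+1}^l(T_j-1)\Big]\prod_{j=l-i}^{l-1}r_j^{-1}.
\end{equation}
By induction, $V_l>0$ and $|r_l-1|\le\sum_i(2\epsilon)^i\le4\epsilon$.

Let $r'_l$ be the same ratios for $a'$. The variables $T_l$, $l\ge-k$, are unchanged. We claim that $|r_l-r_l'|\le\epsilon^{(l+k)/2}$. This is trivial for $l\le-k$. For $l>-k$, the $i$-th terms of \eqref{rec} for $a$ and $a'$ differ by at most $i2^{i+1}\epsilon^i\epsilon^{(l-i+k)/2}$. This follows from the induction hypothesis if $i\le l+k$, and by bounding each of the two terms otherwise. Summing over $i$ proves the claim.

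Finally $q(a,b)=r_0/\tilde r_0$, where $\tilde r_0$ is defined with $b$ removed from $I_0$ and obeys the same estimates.
\end{proof}

\section{The local picture}\label{S2}

\subsection{Spheres of small radius}

In this subsection $1\le m\le2d^{1/1000}$, and $R=\infty$ is allowed. We express $a_m^R$ as a sum whose range does not depend on $d$.

Let $F_x(T)$ indicate that $0$ and $x$ are at distance $m$ in the graph induced by $T$. By M\"obius inversion,
\[
F_x(\omega)=\sum_S\alpha(x,S)\,\omega_S,\qquad \alpha(x,S)=\sum_{T\subset S}(-1)^{|S\setminus T|}F_x(T).
\]
Call $(x,S)$ \emph{admissible} if $|S|\ge m+1$ and $S$ is a union of paths from $0$ to $x$ of length at most $m$. For all other pairs $\alpha(x,S)=0$, because the terms vanish or cancel in pairs.

For an admissible pair let $v=|S|-1$, and let $\kappa$ be the number of coordinates that do not vanish identically on $S$. We call $k=v-\kappa\ge0$ the \emph{defect}. The pair is a \emph{shape} if these coordinates are the first $\kappa$ ones. Each shape represents $\binom d\kappa$ admissible pairs.

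\begin{lemma}\label{L:shape}
Every shape satisfies $m\le v\le m+2k$. The shapes of defect $0$ are the $2^mm!$ paths of length $m$ with steps in distinct directions, and they have $\alpha=1$. For $k\ge1$,
\begin{equation}\label{shapes}
\sum_{\text{shapes of defect }k,\ v\le4m}\frac{1+|\alpha(x,S)|}{2^\kappa\kappa!}\le(cm)^{6k}.
\end{equation}
Moreover,
\begin{equation}\label{am}
a_m^R=\sum_{\text{shapes},\ v\le3m}\frac{\alpha(x,S)}{2^\kappa\kappa!}\,s^k\prod_{i=0}^{\kappa-1}(1-2is)\cdot s^{-v}\,\PP[S\subset\omega]+O(pz^md^{-m/2}).
\end{equation}
\end{lemma}

\begin{proof}
Take any path in $S$ from $0$ to $x$, of length $m'$. Build $S$ from it by adding the missing stretches of the other paths one at a time. A stretch with $j$ new vertices joins two distinct old vertices by $j+1$ edges. At least one of these edges is in a direction used before, and each new direction occurs at least twice. So the stretch brings at most $j/2$ new directions. Thus $\kappa\le m'+(v-m')/2$, that is, the path misses at most $2k$ vertices of $S$. This proves the first two assertions, and also $|\alpha(x,S)|\le(v+2)^{2k}$.

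In particular, $S$ has a spanning tree made of a path from $0$ to $x$ and at most $2k$ further vertices, each attached to an earlier one. For given $v$ and $k$ there are at most $(2k+1)(v+1)^{2k}$ such trees. The edges can be given directions in at most $\kappa!\,v^{2k}$ ways, and signs in $2^{\kappa+k}$ ways. This proves \eqref{shapes}.

Since $\binom d\kappa s^v=(2^\kappa\kappa!)^{-1}s^k\prod_{i<\kappa}(1-2is)$, the sum in \eqref{am} is the expectation of $\sum_x\sum_{S:\,v\le3m}\alpha(x,S)\omega_S$. The inner sum equals $F_x(\omega)$ unless the open paths from $0$ to $x$ of length at most $m$ cover more than $3m+1$ vertices. In that case there are open admissible sets $S'$ with $3m<|S'|-1\le4m$, and each open admissible $S$ in the sum lies in one of them. So the error is at most $4^{4m+1}\sum_{S'}\omega_{S'}$.

These $S'$ have defect larger than $m$, and $\PP[S'\subset\omega]\le cp^{|S'|}$ by Lemma \ref{L:hol}. By \eqref{shapes}, the expected total error is at most $c^mpz^m\sum_{k>m}((cm)^6s)^k\le pz^md^{-m/2}$.
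\end{proof}

In \eqref{am} we have $s^{-v}\PP[S\subset\omega]=pz^v\Psi_S(\rho-I,0)$ and $z^{v-m}\le4^k$. By Lemma \ref{L:hol} and Cauchy's estimate, $\Psi_S(\cdot,0)$ is Lipschitz for the supremum norm, with constant $cm^2\log d$, on matrices with entries $O(1/d)$. Together with \eqref{shapes} and \eqref{trunc}, this gives
\begin{equation}\label{compare}
a_m^R=(1+o(1))pz^m,\qquad |a_m^\infty-a_m^R|\le pz^m\big(d^{1-R/6}+cd^{-m/2}\big).
\end{equation}

\subsection{Counting geodesics}

We first break ties between shortest paths. Order the edges of $\Z^d$ lexicographically by their midpoints. Declare a finite integer combination of edges positive if its coefficients have positive sum, or if they have zero sum and the first non-zero one is positive. This defines a total order $\prec$ that is compatible with addition and with translations. We compare walks by identifying each with the sum of its edges.

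A path is \emph{optimal} in $V\subset\Z^d$ if it is the smallest path in $V$ with its endpoints. Optimal paths are shortest paths, and their segments are optimal. They are \emph{chordless}, meaning that $|\gamma_i-\gamma_j|\ge2$ if $|i-j|\ge2$. When no set is named, $V=\omega$. Thus
\[
a_n^R=\sum_{\gamma\text{ of length }n,\ \gamma_0=0}\PP[\gamma\text{ is optimal}].
\]

A \emph{shortcut} of a path $\gamma$ is a path $\beta$ that meets $\gamma$ exactly at its two endpoints and is strictly smaller than the segment of $\gamma$ between them. If $\gamma$ is chordless, these endpoints are not neighbors.

An open path is optimal if and only if it has no open shortcut. To see the non-trivial direction, cut an open competitor $\beta$ at its visits to $\gamma$, and replace each part by the corresponding segment of $\gamma$. If no part is a shortcut, the resulting walk is no larger than $\beta$. It uses every edge of $\gamma$, so $\gamma\preceq\beta$.

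Fix integers $N\ge1$, $K$ even, and $m$ such that
\begin{equation}\label{param}
K\ge6(4R+N+2),\quad r=2K+2R,\quad L=12(r+N+1),\quad 2\cdot10^4N^2L\le m\le d^{1/1000}.
\end{equation}
A walk is \emph{regular} if it is chordless and $|\gamma_i-\gamma_j|>r$ whenever $|i-j|\ge L$. For regular $\gamma$, an \emph{obstacle at $i$} is a set $\beta\setminus\gamma$, where $\beta$ is a path starting at $\gamma_i$ of one of two types:
\begin{itemize}
\item[I.] $\beta$ is a shortcut of length at most $K$;
\item[II.] $\beta$ has length in $[K/2,K]$, meets $\gamma$ only at $\gamma_i$, and ends in $B(\gamma,2R)$.
\end{itemize}
The obstacles at $i$ lie in $B(\gamma_i,K)\setminus\gamma$ and are determined by $(\gamma_j)_{|j-i|<L}$. There are at most $2L$ possible endpoints for type I, and at most $2Ld^{4R}$ for type II. So \eqref{rw1} gives, for each $i$,
\begin{equation}\label{obst}
\sum_{S\text{ of type I}}(2p)^{|S|}\le4L\sum_{j\ge2}d^{-j/3}\le d^{-1/2},\qquad \sum_{S\text{ of type II}}(2p)^{|S|}\le4Ld^{4R-K/6}\le d^{-N-1}.
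\end{equation}
Let $G^+(\gamma)$ be the event that $\gamma$ is open and no obstacle of type I is open. Let $G^-(\gamma)$ be the event that $\gamma$ is open and no obstacle of either type is open. Put $Z_n^\pm=\sum_\gamma\PP[G^\pm(\gamma)]$, summed over regular $\gamma$ of length $n$ starting at $0$.

\begin{proposition}\label{P:count}
Assume \eqref{param} and let $\mu=a^R_{m+1}/a^R_m$. Then
\begin{equation}\label{Zn}
cp\mu^n\le Z_n^\pm\le c'p\mu^n\qquad(0\le n\le d^N).
\end{equation}
Moreover, for regular $\gamma$ of length $1\le n\le d^N$,
\begin{equation}\label{onestep}
\PP[G^\pm(\gamma)]\le2p\,\PP[G^\pm(\gamma[0,n-1])].
\end{equation}
\end{proposition}

\begin{proof}
We fix a sign and omit it. For the sign $+$, ``obstacle'' means obstacle of type I.

\emph{Step 1: the weight of one path.} Let $\gamma$ be regular of length $n\le d^N$. Let $V_J$ indicate that some obstacle at some $i\in J$ is open. Then
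\[
w(\gamma):=p^{-n-1}\PP[G(\gamma)]=\E\prod_{i=0}^nX_i,\qquad X_i=p^{-1}\omega_{\gamma_i}(1-V_{\{i\}}).
\]
The variable $X_i$ depends on the noise in $B(\gamma_i,K+R)$. Regularity therefore gives the independence required in Lemma \ref{L:1d}.

To check \eqref{1dhyp}, write
\[
X_J-1=(\Omega_J-1)-\Omega_JV_J,\qquad \Omega_J=\sum_{T\subset J}\prod_{i\in T}\Big(\frac{\omega_{\gamma_i}}p-1\Big),
\]
and expand the product over $J_1,\dots,J_k$. In a given term, at least half of the intervals carrying a factor $V_J$ lie in pairwise non-adjacent blocks. Obstacles belonging to different ones among them are disjoint. Bound each of their $V_J$ by the sum of $\omega_S$ over its obstacles, and the other $V_J$ by $1$. Lemma \ref{L:ind} and \eqref{obst} then bound the left-hand side of \eqref{1dhyp} by
\[
\big((1+d^{-1/10})^L-1+2(2Ld^{-1/2})^{1/2}\big)^k\le d^{-k/12}.
\]

So Lemma \ref{L:1d} applies with $\epsilon=d^{-1/12}$. Denote its ratios by $q^\gamma$. Let $\gamma'=\gamma[0,n-1]$ and $\theta(\gamma)=w(\gamma)/w(\gamma')$, with $\theta=w$ if $n=0$. The variables $X_i$, $i\le n-L$, are the same for $\gamma$ and $\gamma'$. Hence, omitting negative indices,
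\[
\theta(\gamma)=\prod_{b=n-L+1}^nq^\gamma(0,b)\Big/\prod_{b=n-L+1}^{n-1}q^{\gamma'}(0,b).
\]
It follows that $|\theta(\gamma)-1|\le d^{-1/13}$, which proves \eqref{onestep}.

Put $L'=100NL$ and suppose $n\ge L'$. The variables $X_i$ with $i\ge a':=n-L'+L$ do not change if the vertices before $\gamma_{n-L'}$ are deleted. Compare each factor above with $q^\gamma(a',b)$ or $q^{\gamma'}(a',b)$, using Lemma \ref{L:1d} with $k=97N$, and do the same for the shortened path. This gives
\begin{equation}\label{memory}
|\theta(\gamma)-\theta(\gamma[n-L',n])|\le d^{-3N}.
\end{equation}

\emph{Step 2: a walk with finite memory.} Set $\theta=w=0$ on walks that are not regular. Let $\gamma$ now be a simple random walk from $0$, with expectation $E_0$, and put $Y_i=\theta(\gamma[\max(i-L',0),i])$. By translation invariance, $Y_i$ is a function of the last $L'$ steps up to time $i$. It is the same function for all $i\ge L'$.

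A walk whose steps have distinct directions is regular. So if $J$ is an interval of at most $L'$ points, then $Y_J=0$ with probability at most $4L'^2/d$, and otherwise $|Y_J-1|\le2L'd^{-1/13}$. Thus $|Y_J-1|\le1$ and $E_0|Y_J-1|\le d^{-1/14}$. Using non-adjacent blocks again, Lemma \ref{L:1d} applies to $(Y_i)$, with $L'$ in place of $L$ and $\epsilon=d^{-1/28}$.

From now on $W$ and $q$ refer to $(Y_i)$. The number $\nu=q(a',a'+(198N+1)L')$ does not depend on $a'\ge L'$. We conclude that
\begin{equation}\label{nu}
|q(a,b)-1|\le cd^{-1/28}\quad\text{always},\qquad |q(a,b)-\nu|\le d^{-3N}\quad\text{if }b-a\ge200NL'.
\end{equation}
Note that $200NL'\le m$. Hence $\nu^m=1+o(1)$, and $W(a,b)=(1+o(1))\nu^{b-a}$ for $0\le b-a\le d^N$.

\emph{Step 3: long loops.} We have $Z_n=pz^nE_0[w(\gamma[0,n])]$. If $\gamma[0,n]$ is regular, then $w(\gamma[0,n])=(1+O(d^{-2N}))Y_{[0,n]}$ by \eqref{memory}. If it is not regular but $Y_{[0,n]}\ne0$, then $\gamma_j\in B(\gamma[0,j-L'],r)$ for some $j\le n$.

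Fix such a $j$, and bound the product of the $Y_i$ with $|i-j|<L'$ by $2$. The remaining factors do not involve the $L'$ steps up to time $j$. By \eqref{rw1}, these steps produce the stated event with conditional probability at most $(n+1)d^{2r-L'/3}$. The irregular walks therefore contribute at most $c(n+1)^2d^{2r-L'/3}\nu^n\le d^{-2N}\nu^n$ to $W(0,n)$. So
\begin{equation}\label{ZW}
Z_n=(1+O(d^{-2N}))\,pz^nW(0,n)=(1+o(1))\,p(z\nu)^n\qquad(n\le d^N).
\end{equation}

\emph{Step 4: the growth rate.} Let $n\in\{m,m+1\}$. Three kinds of open paths account for the difference between $a_n^R$ and $Z_n$: chordless irregular paths, regular paths with an open shortcut of length in $(K,n]$, and regular paths with an open obstacle of type II. By \eqref{2p}, \eqref{rw1} and \eqref{obst},
\[
|a_n^R-Z_n|\le cpz^n\big(n^2d^{2r-L/3}+n^2d^{-K/3}+nd^{-N-1}\big)\le pz^nd^{-N}.
\]
With \eqref{nu} and \eqref{ZW}, this gives $\mu=z\nu(1+O(d^{-N}))$. Now \eqref{Zn} follows from \eqref{ZW}.
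\end{proof}

\section{Upper bound}\label{S3}

We prove a criterion for the truncated field that tolerates the addition of $\cB$. In this section and the next, we assume \eqref{standing} and
\begin{equation}\label{hyp2}
M\ge1,\qquad c_2(M+R)^4\le m\le d^{1/1000},
\end{equation}
where $c_2$ is a large constant. We write $N=M+1$ and $\mu=a_{m+1}^R/a_m^R$.

\begin{proposition}\label{P:UB}
If $\mu\le1-d^{-M}$, then almost surely $\omega\cup\cB$ has no infinite cluster.
\end{proposition}

\begin{proof}
Take $K=6(4R+N+2)$, so that \eqref{param} holds, and let $n=d^N$. By \eqref{Zn}, $Z_j^+\le c$ for $j\le n$, and $Z_n^+\le ce^{-d}$.

Suppose that the cluster of $0$ in $\omega\cup\cB$ is infinite. By K\"onig's lemma there is an infinite path $\pi$ from $0$ whose finite segments are optimal in $\omega\cup\cB$. We extract \emph{pieces} from $\pi$. Given a starting time $\tau$, initially $0$, let $j\ge0$ be the first integer for which $y=\pi_{\tau+j}$ satisfies one of the following:
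\begin{itemize}
\item[(a)] $y\in\cB_k$ for some $k\ge R$;
\item[(b)] $j\ge L$ and $y\in B(\pi[\tau,\tau+j-L],r)$;
\item[(c)] $j=n+1$.
\end{itemize}
The path $\gamma=\pi[\tau,\tau+j-1]$ is either empty, or regular and optimal in $\omega$. In the latter case $G^+(\gamma)$ occurs. The piece consists of $\gamma$, $y$, the first case that applies, and a choice of $k$ in case (a).

The \emph{event} of the piece is $G^+(\gamma)$, intersected with $\{y\in\cB_k\}$ in case (a). Its \emph{territory} $T$ is $B(\gamma,r)$, together with $B(y,2k+2)$ in case (a). The next piece starts just after the last visit of $\pi$ to $T$, hence at a point of $\partial T$.

Each piece avoids the territories of all earlier ones. For any deterministic sequence of pieces with this property, the events depend on disjoint sets of noise variables. So the cluster of $0$ is infinite with probability at most $\Sigma^l$ for every $l$, where $\Sigma$ is the sum of $|\partial T|\cdot\PP[\text{event}]$ over all possible pieces starting at $0$.

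We have $|\partial T|\le2nd^{2r+2}$, plus $d^{4k+6}$ in case (a). By \eqref{trunc}, case (a) contributes to $\Sigma$ at most
\[
cdn\sum_{k\ge0}e^{-d^2(k+1)^2/2}\big(nd^{2r+2}+d^{4k+6}\big)=o(1).
\]
In case (b), remove the last $L-1$ vertices of $\gamma$ using \eqref{onestep}, and sum over the $L$ steps leading to $y$ using \eqref{rw1}. The contribution is at most
\[
\sum_{j=L}^{n+1}Z^+_{j-L}\cdot c\,d^{1-L/3}\cdot nd^{2r}\cdot nd^{2r+2}\le c'd^{3N+4r+3-L/3}=o(1).
\]
Case (c) contributes at most $ce^{-d}nd^{2r+3}=o(1)$. Hence $\Sigma<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:UB}]
Let $u=h/\sqrt{g(0)}$ and $R=6(M+4)$. If $c_1$ is large, then $d$ is large and \eqref{hyp2} holds with $M+1$ in place of $M$. By \eqref{compare}, $\mu\le1-d^{-M-1}$. By \eqref{trunc}, $E^{\ge h+d^{-M}}\subset\omega\cup\cB$. Proposition \ref{P:UB} concludes the proof.
\end{proof}

\section{Lower bound}\label{S4}

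We keep the assumption \eqref{hyp2}, and let $\omega'=\{x:\eta_x\ge u-d^{-M}\}$.

\begin{proposition}\label{P:LB}
If $\mu\ge1+d^{-M}$, then with positive probability $\omega'\setminus\cB$ has an infinite cluster inside $\Z^2\times[-d^{M+3},d^{M+3}]^{d-2}$.
\end{proposition}

The proof occupies the three subsections below. We assume $\mu\ge1+d^{-M}$ throughout, and set
\[
\ell=6(N+3R+3),\qquad Q=40\ell^2,\qquad K=6(2N+8R+Q+5).
\]
These choices satisfy \eqref{param} when $c_2$ is large. Note that $\ell\ge30$.

\subsection{Growth of intrinsic balls}

Let $\cC_n(x)$ be the set of vertices joined to $x$ by an open path of length at most $n$, and let $\chi_n=\E|\cC_n(0)|$. Let $\tau_{j,n}(x)$ be the probability that some open path from $0$ to $x$ has length in $[j,n]$. Sum over the first $j$ steps of this path, and apply Lemma \ref{L:bk}(i) to its first $j$ vertices. For $1\le j\le d^{1/20}$, this gives
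\begin{equation}\label{tau}
\tau_{j,n}(x)\le5z^j\sum_yP^j(0,y)\,\PP[x\in\cC_n(y)]+(2d)^je^{-d^{1/3}}\le5d^{-j/3}(\chi_n+1).
\end{equation}

\begin{lemma}\label{L:grow}
For $n=d^N$ one has $\chi_n\ge d^Q$.
\end{lemma}

\begin{proof}
Suppose not. Let $\gamma$ be regular of length $n$, and put $\Gamma=B(\gamma,2R)$. If $G^-(\gamma)$ occurs and $\gamma$ is not optimal, then $\gamma$ has an open shortcut $\beta$ of length in $(K,n]$. No obstacle of type II is open, so $\beta[K/2,K]$ avoids $\Gamma$. Hence two points of $\partial\Gamma$ are joined outside $\Gamma$ by an open path of length in $[K/2,n]$.

By Lemma \ref{L:bk}(ii) and \eqref{tau}, the conditional probability of this event given $G^-(\gamma)$ is at most
\[
c|\partial\Gamma|^2d^{Q-K/6}\le c'd^{2N+8R+4+Q-K/6}\le\tfrac12 .
\]
Summing over $\gamma$ and using \eqref{Zn}, we get $\chi_n\ge a_n^R\ge Z_n^-/2\ge cp2^d>d^Q$, a contradiction.
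\end{proof}

\subsection{Large clusters are ubiquitous}

From now on, $n\le d^N$ is the smallest integer with $\chi_n\ge d^Q$. Then $\chi_n\le(2d+1)d^Q$. Call $x$ a \emph{seed} if $|\cC_n(x)|\ge d^Q/2$. The point of the next lemma is that the radius $\ell$ is much smaller than $Q$.

\begin{lemma}\label{L:seed}
$\PP[B(0,\ell)\text{ contains no seed}]\le cd^{-N-4}$.
\end{lemma}

\begin{proof}
We bound the second moment of $|\cC_n(0)|$ by conditioning on a geodesic; see \cite{Hu} for related bounds in Bernoulli percolation. Let $\gamma$ be a path from $0$ of length at most $n$, and let $\Gamma=B(\gamma,2R)$. Each point of $\cC_n(0)\setminus\Gamma$ is joined to $\partial\Gamma$ outside $\Gamma$ by an open path of length at most $n$. By Lemma \ref{L:bk}(ii),
\[
\E\big[|\cC_n(0)|\,;\ \gamma\text{ optimal}\big]\le|B(\gamma,2R+1)|\,\chi_n\,\PP[\gamma\text{ optimal}].
\]
Summing over $\gamma$ gives $\E[|\cC_n(0)|^2]\le2d^{N+4R+2}\chi_n^2$. By the Paley--Zygmund inequality,
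\begin{equation}\label{PZ}
\PP[0\text{ is a seed}]\ge\tfrac18d^{-N-4R-2}.
\end{equation}

The event $\{\cC_n(x)=S\}$ is determined by $\omega$ on $B(S\cup\{x\},1)$. So the joint law of $(\cC_n(x),\cC_n(x'))$ and the product of its marginals agree on every pair $(S,S')$ for which $S\cup\{x\}$ and $S'\cup\{x'\}$ are at distance more than $2R+2$. Their total variation distance is thus at most the product measure of the remaining pairs.

Let $\phi(y)=\PP[y\in\cC_n(0)\cup\{0\}]$ and $Y=\sum_xP^\ell(0,x)1\{x\text{ is a seed}\}$. We obtain
\[
\operatorname{Var}Y\le\sum_{|y-y'|\le2R+2}P^\ell\phi(y)\,P^\ell\phi(y')\le d^{4R+4}\|P^\ell\phi\|_2^2 .
\]
Take $j=2\ell+6Q+6$. By \eqref{2p}, $\phi\le2\sum_{i<j}2^iP^i(0,\cdot)+\tau_{j,n}$. By \eqref{rw1} and \eqref{tau},
\[
2^i\|P^{\ell+i}(0,\cdot)\|_2\le d^{-(\ell+i)/3}\quad(i<j),\qquad \|\tau_{j,n}\|_2^2\le\chi_n\|\tau_{j,n}\|_\infty\le cd^{-2\ell/3}.
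\]
So $\operatorname{Var}Y\le cd^{4R+4-2\ell/3}$. Chebyshev's inequality and \eqref{PZ} now give
\[
\PP[Y=0]\le cd^{2N+12R+8-2\ell/3}\le cd^{-N-4}.\qedhere
\]
\end{proof}

\subsection{Merging the large clusters}

Let $D=d^{N+1}$. For $v\in\Z^2\subset\Z^d$, let $\Lambda_v=Dv+\{0,\dots,D-1\}^d$. For an edge $\mathsf e=\{v,v'\}$ of $\Z^2$, put $\Lambda_{\mathsf e}=\Lambda_v\cup\Lambda_{v'}$ and $\Lambda_{\mathsf e}^+=B(\Lambda_{\mathsf e},2d^N)$. Then $|\Lambda_{\mathsf e}^+|\le(1+4/d)^d|\Lambda_{\mathsf e}|\le c|\Lambda_{\mathsf e}|$.

The field $\psi=\varphi^R-\zeta$ has variance at most $1$. Call $x$ \emph{good} if $B(x,\ell)$ contains a seed and $|\psi|\le3\sqrt{\ell\log d}$ on $B(x,\ell)$. In that case, let $\hat x$ be the lexicographically first seed in $B(x,\ell)$. By Lemma \ref{L:seed}, a vertex fails to be good with probability at most $cd^{-N-4}$.

Call $\mathsf e$ \emph{sound} if there are more than $\frac34|\Lambda_{\mathsf e}|$ good vertices $x\in\Lambda_{\mathsf e}$ whose seeds $\hat x$ all lie in one cluster of $\omega'\cap\Lambda_{\mathsf e}^+$.

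\begin{lemma}\label{L:sound}
$\PP[\mathsf e\text{ is not sound}]\le c/d$.
\end{lemma}

\begin{proof}
Write $\Lambda=\Lambda_{\mathsf e}$ and $\Lambda^+=\Lambda_{\mathsf e}^+$, and condition on $\psi$ and $\omega$. By Markov's inequality, at a cost $c/d$ we may assume that at most $d^{-N-3}|\Lambda|$ vertices of $\Lambda$ are not good.

The events $\{y\in\omega'\}$ are conditionally independent. If $|\psi_y|\le3\sqrt{\ell\log d}$, the density of $\zeta_y$ shows that the conditional probability of $\{y\in\omega'\}$ is at least
\begin{equation}\label{sprinkle}
cd^{-M}\exp\big(-(4+3\sqrt\ell)^2\log d\big)\ge d^{-17\ell}.
\end{equation}

Color each good $x\in\Lambda$ by the cluster of $\hat x$ in $\omega\cap\Lambda^+$. This cluster contains $\cC_n(\hat x)$, so there are at most $cd^{-Q}|\Lambda|$ colors. Call a set of colors \emph{balanced} if the set $V$ of vertices carrying them satisfies $\frac18|\Lambda|\le|V|\le\frac34|\Lambda|$. Fix a balanced set.

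Join each point of $V$ to each point of $\Lambda\setminus V$ by adjusting the coordinates in order. An edge is used at most $2D|\Lambda|$ times, so at least $|\Lambda|/(64D)$ edges join $V$ to $\Lambda\setminus V$. At most $2|\Lambda|/(dD)$ of them have an endpoint that is not good. Among the others we can greedily select at least $d^{-5\ell}|\Lambda|$ edges $\{x,x'\}$, $x\in V$, for which the balls $B(x,\ell+1)$ are disjoint.

For each selected edge, fix a connected subset of $B(x,\ell)\cup B(x',\ell)$ that contains $\hat x$ and $\hat x'$ and has at most $2\ell+2$ points. By \eqref{sprinkle}, the probability that none of these sets lies in $\omega'$ is at most
\[
\exp\big(-d^{-5\ell-17\ell(2\ell+2)}|\Lambda|\big)\le\exp\big(-d^{-36\ell^2}|\Lambda|\big).
\]
There are at most $\exp(cd^{-40\ell^2}|\Lambda|)$ sets of colors, and $|\Lambda|\ge2^d$. So with probability at least $1-1/d$, every balanced set contains a color that is connected in $\omega'\cap\Lambda^+$ to a color outside the set.

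On this event, group the colors into classes according to their cluster in $\omega'\cap\Lambda^+$. No union of classes is balanced. If each class covered at most $\frac34|\Lambda|$ vertices, then either one class would be balanced, or all would cover fewer than $\frac18|\Lambda|$ vertices and some union would be balanced. Hence $\mathsf e$ is sound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:LB}]
Say that $\mathsf e$ is \emph{blocked with index $-1$} if it is not sound, and \emph{blocked with index $k\ge R$} if $\Lambda_{\mathsf e}^+$ meets $\cB_k$. If two sound edges share a vertex $v$, their distinguished sets of good vertices each cover more than half of $\Lambda_v$. The two clusters therefore share a seed. So it suffices to find, with positive probability, an infinite path of unblocked edges in $\Z^2$.

Let $b_k$ be the probability that a given edge is blocked with index $k$. Then $b_{-1}\le c/d$, and $b_k\le e^{-d(k+1)}$ for $k\ge R$ by \eqref{trunc}. Measure distances between edges by the $\ell^\infty$-distance of their midpoints, and put $r_k=2k+6$. Blocking events with different indices use different noise fields. Those with the same index $k$ use disjoint noise variables if the edges are at distance more than $r_k$.

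If the unblocked cluster of $0$ is finite, a dual circuit of blocked edges surrounds it. For some $j\ge0$ there is then a finite sequence of blocked edges, with consecutive distances at most $1$, that leads from $\{(j,0),(j+1,0)\}$ to an edge at distance at least $j$. Select its first edge, together with an index $k$ for it. Skip to the successor of the last edge within distance $r_k$ of the selected one, and repeat until the sequence is exhausted.

Each selected edge is within distance $r_k+1$ of the previous one, where $k$ is the index of the latter. The numbers $r_k+1$ of all selected edges add up to at least $j$. For any fixed outcome of the selection, the blocking events are independent. The cluster of $0$ is thus finite with probability at most
\[
\sum_{j\ge0}e^{-j}\sum_{l\ge1}\Big(\sum_kc\,r_k^2e^{r_k+1}b_k\Big)^l\le c'/d<1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:LB}]
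Let $u=h/\sqrt{g(0)}$ and $R=6(M+4)$. By \eqref{compare}, $\mu\ge1+d^{-M-1}$. Apply Proposition \ref{P:LB} with $M+1$ in place of $M$. By \eqref{trunc}, the set $\{\eta\ge u-d^{-M-1}\}\setminus\cB$ is contained in $E^{\ge h-d^{-M}}$.
\end{proof}

\section{The expansion}\label{S5}

\subsection{Existence and remainder bounds}

\begin{proof}[Proof of \eqref{main}]
Let $M\le d^{1/5000}$, and take $m=R=\lceil c_1M^4\rceil\le d^{1/1000}$. We keep $t$ and $\lambda$ as in \eqref{stl}. We replace the other occurrences of $s$ in \eqref{am} by a complex variable $\sigma$ with
\[
|\sigma|\le\sigma_0:=c/(m^6\log d),
\]
where the constant is small.

Consider first the covariances. Sorting walks by the directions they use shows that $P^j(0,x)$ is the value at $\sigma=s$ of the rational polynomial
\[
\sigma^j\sum_in_i\binom{1/(2\sigma)-\kappa_x}{i}.
\]
Here $\kappa_x$ is the number of non-zero coordinates of $x$, and $n_i$ counts the walks that use exactly $i$ prescribed further directions. For $j\le2m$, the modulus of each binomial coefficient does not decrease when $1/(2\sigma)$ is replaced by $\lfloor1/|\sigma|\rfloor$. Lemma \ref{L:rw} in that dimension bounds the polynomial by $j!\,(2|\sigma|)^{(j+|x|)/2}$. The non-zero polynomials with $1\le j\le2m$ therefore have total modulus at most $c|\sigma|$. So the restriction of $\rho-I$ to a shape $S$ is the value at $s$ of a holomorphic matrix $\Delta_S(\sigma)$, with rational Taylor coefficients and entries bounded by $c|\sigma|$.

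Take $\Psi_S$ with base point $u=t$. For $n\in\{m,m+1\}$ and $|y|\le y_0:=1/(4m)$, set
\[
\mathcal A_n(\sigma,y)=\sum\frac{\alpha(x,S)}{2^\kappa\kappa!}\,\sigma^k\prod_{i=0}^{\kappa-1}(1-2i\sigma)\,\Psi_S\big(\Delta_S(\sigma),y/\lambda\big),
\]
with the sum as in \eqref{am} for the radius $n$. By Lemma \ref{L:hol} and \eqref{shapes}, $\mathcal A_n$ is holomorphic and bounded by $c$. Its coefficient of $\sigma^ky^j$ is an element of $\cR_k$ that, as a Laurent polynomial, does not depend on $d$. Moreover $\mathcal A_n(0,y)=z(y)^{n+1}$, where
\[
z(y)=s^{-1}\tl(t-y/\lambda)=1+\int_0^y\exp\Big(\frac{tw}\lambda-\frac{w^2}{2\lambda^2}\Big)dw=1+y+O(y^2).
\]

Let $H=\mathcal A_{m+1}/\mathcal A_m$ and $\sigma_1=c\sigma_0/m$, again with a small constant. Since $|z(y)|^{m+1}\ge c$ and $m$ is large, Schwarz's lemma gives
\[
|H(\sigma,y)-1-y|\le y_0/50\qquad(|\sigma|\le\sigma_1,\ |y|\le y_0).
\]
By Rouch\'e's theorem, the equation $H(\sigma,y)=1$ has a unique solution $y(\sigma)$. It is holomorphic, bounded by $y_0/50$, real for real $\sigma$, and $y(0)=0$. By Cauchy's estimate, $|\partial_yH-1|\le1/25$ for $|y|\le y_0/2$. We have $\cR_k\cR_l\subset\cR_{k+l}$ and $\mathcal A_m(0,0)=\partial_yH(0,0)=1$. Solving order by order therefore shows that the $k$-th Taylor coefficients of $z(y(\sigma))$ and of $-y(\sigma)$ lie in $\cR_k$. Call them $A_k$ and $A'_k$.

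Note that $s\le\sigma_1/2$. For real $y$ and $h=\sqrt{g(0)}(t-y/\lambda)$, \eqref{am} and \eqref{compare} give
\[
a_{m+1}(h)/a_m(h)=H(s,y)+O(d^{-M-1}).
\]
So Theorem \ref{T:UB} applies at $y=y(s)-3d^{-M}$, and Theorem \ref{T:LB} applies at $y=y(s)+3d^{-M}$. Hence
\[
\frac{h_*(d)}{\sqrt{g(0)}}=t-\frac{y(s)}\lambda+O(d^{-M}),\qquad 2d\,p_*(d)=z(y(s))+O(\lambda d^{-M}).
\]
By Cauchy's estimates, the Taylor remainders of order $M$ of $y(s)$ and $z(y(s))$ are at most $c(s/\sigma_1)^M$. As $1/\sigma_1\le cM^{28}\log d$, this is \eqref{main}.

It remains to see that the coefficients are unique, and in particular do not depend on $M$. As $t\to\infty$, the function $1/\lambda(t)$ has the asymptotic series $\sum_j(-1)^j(2j-1)!!\,t^{-2j-1}$. This series diverges, so it is not algebraic over $\mathbb C(t)$. A non-zero element of $\cR_k$, evaluated at $(t,\lambda(t))$, is therefore asymptotic to a non-zero multiple of a power of $t$. It cannot be $O(s\log^{k+1}d)$, so two expansions cannot first differ at order $k$.
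\end{proof}

\subsection{The first terms}

\begin{proof}[Proof of \eqref{three}]
Fix $m$ large enough for \eqref{hyp} and \eqref{hyp2} with $M=4$ and $R=0$. Constants may now depend on $m$. Put $\epsilon=s\log d$, and abbreviate $\lambda_u=\lambda(u)$.

We first list the shapes of defect $1$. A spanning tree of such a shape repeats exactly one direction. An additional edge must close a square containing the two parallel tree edges. So the shape is a chordless path, or a path that passes through one square. If the square is entered and left at adjacent corners, then $\alpha=0$. There remain the chordless paths of length $m$, with $\alpha=1$, and the paths of length $m$ with one corner doubled, with $\alpha=-1$.

In $\Z^d$ there are $(2d)^m(1-(2m-3)s+O(s^2))$ chordless paths of length $m$ from $0$. There are $\frac{m-1}2(2d)^m(1+O(s))$ paths with a doubled corner. For $R=0$, formula \eqref{am} thus gives
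\begin{equation}\label{bern}
\log(a^0_{m+1}/a^0_m)=\log z-(2+z/2)s+b(z)s^2+O(s^3)
\end{equation}
for some polynomial $b$. By Propositions \ref{P:UB} and \ref{P:LB} with $R=0$, the threshold $p_c$ of Bernoulli site percolation satisfies
\[
\log(2dp_c)=\tfrac52s+\big(\tfrac54-b(1)\big)s^2+O(s^3).
\]
By \cite[Theorem 1.1]{HM}, $p_c=s+\frac52s^2+\frac{31}4s^3+O(s^4)$. Hence $b(1)=-27/8$.

Now take $R=\infty$. Counting short walks gives $g(0)=1+s+3s^2+O(s^3)$. Also $g(e_1)=g(0)-1$, and so
\[
\rho(0,e_1)=s+2s^2+O(s^3),\qquad \rho(0,e_1+e_2)=2s^2+O(s^3).
\]
Further, $\rho(0,2e_1)=O(s^2)$, and $\rho(0,x)=O(s^3)$ for $|x|\ge3$. Write $\Psi_S=\Psi_S(\rho-I,0)$. By Lemma \ref{L:hol} and \eqref{herm}, $\Psi_S=1+e(S)\lambda_u^2s+O(\epsilon^2)$, where $e(S)$ is the number of edges inside $S$. For the paths of defect $0$, the common value $\Psi_{(m)}$ is
\[
1+\lambda_u^2\big(ms+(4m-2)s^2\big)+\Big(\frac m2\lambda_u^2u^2+(m-1)\lambda_u^3u+\binom{m-1}2\lambda_u^4\Big)s^2+O(\epsilon^3).
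\]
The three terms in the last bracket come from a repeated edge, two adjacent edges and two disjoint edges.

Compare \eqref{am} for $R=\infty$ with $\Psi_{(m)}$ times \eqref{am} for $R=0$. Shapes of defect at least $2$ contribute $O(p\epsilon^3)$ to the difference, and so do the chordless paths. A path with a doubled corner has $e(S)=m+2$. Therefore
\[
a_m^\infty=\Psi_{(m)}a_m^0-(m-1)pz^{m+1}\lambda_u^2s^2+O(p\epsilon^3).
\]
Combining this with \eqref{bern}, we find that $\log(a_{m+1}^\infty/a_m^\infty)$ equals
\begin{equation}\label{eqn}
\log z+\Big(\lambda_u^2-2-\frac z2\Big)s+\Big(b(z)+(4-z)\lambda_u^2+\frac12\lambda_u^2u^2+\lambda_u^3u-\frac32\lambda_u^4\Big)s^2
\end{equation}
up to $O(\epsilon^3)$. By Theorems \ref{T:UB} and \ref{T:LB}, $2d\,p_*(d)$ is within $O(\epsilon^3)$ of the zero of \eqref{eqn}.

The derivatives of $u$ and $\lambda_u$ with respect to $\log z$ are $-1/\lambda_u$ and $u-\lambda_u$. Expanding at $z=1$ gives $\log(2d\,p_*(d))=y_1s+y_2s^2+O(\epsilon^3)$, with $y_1=\frac52-\lambda^2$ and
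\begin{align*}
y_2&=\big(\tfrac12+2\lambda(\lambda-t)\big)y_1+\tfrac{27}8-3\lambda^2-\tfrac12\lambda^2t^2-\lambda^3t+\tfrac32\lambda^4\\
&=\tfrac{37}8+\tfrac32\lambda^2-5\lambda t-\tfrac12\lambda^2(\lambda-t)^2 .
\end{align*}
Thus $A_1=y_1$ and $A_2=y_2+y_1^2/2$, which is \eqref{three}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
We have $\lambda^2=t^2+2+o(1)$ and $t^2=2\log d-\log\log d-\log\pi+o(1)$, so \eqref{three} gives \eqref{C1}. Next, \eqref{C2} is \eqref{main} with $M=2$, since $A_1'=-A_1$ and $\sqrt{g(0)}=1+s/2+O(s^2)$. When $d$ increases by one, $t$ increases by $(1+o(1))/(dt)$, while the other terms of \eqref{C2} change by $O(s^2\log^2d)$. This proves the monotonicity.

For the tree, let $\varrho=1/(2d-1)$. By \cite[(0.9)--(0.12)]{Sz}, $p_*^{\rm tree}(d)=\tl(u)$ for the unique $u$ at which the decreasing function $u\mapsto\|T_u\|$ equals $\varrho$. Here $T_u$ is the operator on $L^2([u,\infty),f(a)\,da)$ with kernel
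\[
\mathsf k(a,a')=(1-\varrho^2)^{-1/2}\exp\Big(\frac{2\varrho aa'-\varrho^2(a^2+a'^2)}{2(1-\varrho^2)}\Big).
\]
Let $a,a'$ be independent standard normal variables conditioned to exceed $u$; they have mean $\lambda(u)$. A constant test function and the Hilbert--Schmidt bound give $pE[\mathsf k]\le\|T_u\|\le pE[\mathsf k^2]^{1/2}$. For $\frac12\le z\le2$, both sides equal $p(1+\lambda(u)^2s+O(s^2\log^2d))$. Hence
\[
p_*^{\rm tree}(d)=s+(1-\lambda^2)s^2+O(s^3\log^2d).
\]
Subtracting this from \eqref{three} gives \eqref{C3}.
\end{proof}

\begin{remark}
We have not optimized the exponents $28$ and $1/5000$ in Theorem \ref{T:main}. Replacing $M^{28}$ by $M$ would give a bound of Borel type, like the one proved in \cite{Gr} for the self-avoiding walk. Our argument does not reach this, and it does not decide whether the series converge.
\end{remark}

\end{document}
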